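\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{St}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[The sharp range for restrictions of higher derivatives]{The sharp range for restrictions of higher derivatives of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^d$ be a hypersurface with non-vanishing Gauss curvature. We determine, endpoints included, when the $H^{-s}(\Sigma)$ norm of $\nabla^k\hat f$ is controlled by $\|f\|_{L_p}$ together with Sobolev norms of the traces of $\hat f,\nabla\hat f,\ldots,\nabla^{k-1}\hat f$. In particular:
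\begin{itemize}
\item The necessary conditions of Goldberg and Stolyarov for the higher derivative restriction property are sufficient. The same is true for derivatives of fractional order, which answers a question of Goldberg and Lau.
\item We find the optimal $s$ for functions whose Fourier transform vanishes on $\Sigma$ to order $k-1$.
\end{itemize}
The main tool is an identity for Gram kernels, obtained by solving a system of Frenet type. It can be applied at each scale separately and so replaces interpolation in the order of the derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the problem}
Throughout the paper, $\Sigma$ is a closed smooth embedded hypersurface in $\R^d$ with non-zero principal curvatures, $\phi\in C_0^\infty(\Sigma)$, $p\in[1,\infty)$, and $f$ is a Schwartz function. Put
\[
\sigma_p=\frac dp-\frac{d+1}2,\qquad \kappa_p=\frac{d+1}p-\frac{d+3}2 .
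\]
By the Stein--Tomas theorem \cite{Tomas,Stein}, $\|\phi\hat f\|_{L_2(\Sigma)}\lesssim\|f\|_{L_p}$ exactly when $\kappa_p\ge0$. Goldberg and Stolyarov \cite{GS} studied what remains of this bound when $\hat f$ is replaced by $\nabla^k\hat f$. Building on work of Cho, Guo, and Lee \cite{CGL}, they showed that for $k<\sigma_p$ the inequality
\begin{equation}\label{Plain}
\|\phi\nabla^k\hat f\|_{H^{-s}(\Sigma)}\lesssim_\phi\|f\|_{L_p}
\end{equation}
holds for all $f$ if and only if $s\ge\max(k,2k-\kappa_p)$. They also discovered that information about the lower derivatives on $\Sigma$ allows one to take $s<k$. They considered two kinds of information.

The first is that $\nabla^j\hat f=0$ on $\Sigma$ for all $j<k$. For such functions, \cite[Theorem 1.4]{GS} gives \eqref{Plain} when $k<\sigma_p$ and
\begin{equation}\label{OldRange}
s\ge\max\big(0,\ k+1-\lceil\sigma_p-k\rceil,\ 2k-\kappa_p\big).
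\end{equation}
The middle term is removed there if $p=1$ and $d$ is odd. The optimal $s$ in general was left open.

The second is smoothness of $\hat f|_\Sigma$. It leads to the \emph{higher derivative restriction} inequality
\begin{equation}\label{HDR}
\|\phi\nabla^k\hat f\|_{H^{-s}(\Sigma)}\lesssim_\phi\|f\|_{L_p}+\|\phi\hat f\|_{H^\ell(\Sigma)} .
\end{equation}
For $k<\sigma_p$ and $0\le s<k$, the necessary conditions of \cite[Proposition 1.11]{GS} can be written as
\begin{equation}\label{HDRConditions}
s\ge\max(k-1,\ 2k-\kappa_p),\qquad \ell\ge\tilde\ell:=\frac{\kappa_p(k-s)}{\kappa_p-k}.
\end{equation}
Their sufficiency was proved in \cite{GS} under additional arithmetic restrictions. The strongest results known to us are those of Goldberg and Lau \cite{GL}, who posed the same problem for a transverse derivative of any real order $k>0$. They proved that \eqref{HDRConditions} suffices when $p>1$ and $\tilde\ell\le2$, and at certain points with $\tilde\ell=\kappa_p$. For $p=1$ and $\tilde\ell\le 2$ they require $\ell>\tilde\ell$. In the rest of the region $\tilde\ell>2$, their theorem either needs a larger $\ell$ or does not apply, and they describe the bound in the latter case as conjectural.

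Finally, \cite[Remark 1.10]{GS} proposes a common generalization of the two problems:
\begin{equation}\label{Global}
\|\phi\nabla^k\hat f\|_{H^{-s}(\Sigma)}\lesssim_\phi\|f\|_{L_p}+\sum_{0\le j<k}\|\phi\nabla^j\hat f\|_{H^{\ell_j}(\Sigma)} .
\end{equation}
We allow $\ell_j\in[-\infty,+\infty]$. A term with $\ell_j=-\infty$ is omitted. A term with $\ell_j=+\infty$ equals zero if the trace vanishes and is infinite otherwise. We find the exact range of \eqref{Global} and of its fractional version, and thereby settle all of the problems above.

\subsection{Statement of results}
The letters $i$ and $j$, when used as indices, denote non-negative integers.

\begin{Def}\label{Admissible}
Let $k>0$ and $s$ be real, and let $\ell_j\in[-\infty,+\infty]$ be given for $j<k$. These parameters and $p$ are called admissible if one of the following holds.
\begin{itemize}
\item[(A)] We have $k<\sigma_p$ and $s\ge\max(0,2k-\kappa_p)$, and for every $i<k-s$ at least $i+1$ of the indices $j$ satisfy
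\begin{equation}\label{Count}
\ell_j+s\ \ge\ (k-j)\,\frac{\kappa_p-s-2i}{\kappa_p-k-i}.
\end{equation}
\item[(B)] We have $p=1$, $k=\sigma_1$, and $s>k$.
\end{itemize}
\end{Def}
The denominator in \eqref{Count} is positive, because $\kappa_p-k\ge k-s>i$.

\begin{Th}\label{GlobalTheorem}
Let $k\in\mathbb N$ and let $\ell_{j-1}\ge\ell_j+1$ for $1\le j<k$. Then \eqref{Global} holds for every $\phi$ if and only if the parameters are admissible.
\end{Th}

The ordering of the $\ell_j$ reflects the fact that $\nabla^j\hat f$ contains the tangential derivatives of $\nabla^{j-1}\hat f$. It is used only in the ``only if'' part, and it is absent from Theorem~\ref{LocalTheorem} below. Taking all $\ell_j=+\infty$, we obtain our first corollary.

\begin{Cor}\label{Vanishing}
Let $k\in\mathbb N$. Inequality \eqref{Plain} holds for every $\phi$ and every $f$ with $\nabla^j\hat f|_\Sigma=0$, $j<k$, if and only if either $k<\sigma_p$ and $s\ge\max(0,2k-\kappa_p)$, or \textup{(B)} holds.
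\end{Cor}

So the middle term in \eqref{OldRange} is never needed. For $d=8$, $p=1$, $k=2$, for instance, the index $s=1$ improves to the optimal $s=\frac12$.

Now take $\ell_0=\ell$ and $\ell_j=-\infty$ for $j\ge1$. At most one index can satisfy \eqref{Count}, so $k-s\le1$. For $i=j=0$, condition \eqref{Count} reads $\ell\ge\tilde\ell$.

\begin{Cor}\label{HDRCorollary}
Let $k\in\mathbb N$ and $k<\sigma_p$. For $0\le s<k$, inequality \eqref{HDR} holds for every $\phi$ if and only if \eqref{HDRConditions} does. For $s\ge k$, it holds if and only if $s\ge2k-\kappa_p$.
\end{Cor}

This includes $p=1$ with $\ell=\tilde\ell$. For example, \eqref{HDR} is true for $(d,p,k,s,\ell)=(5,1,1,0,2)$, where \cite{GS} needs a Besov norm on the right. It is also true for $(9,1,3,2,4)$, which lies in the conjectural region of \cite{GL}.

\begin{Rem}
The admissible exponents $\ell_j$ need not form a convex set. Let $d=13$, $p=1$, $k=2$, $s=0$. The conditions are that $\ell_0\ge\frac83$, $\ell_1\ge\frac43$, and at least one of the inequalities $\ell_0\ge3$, $\ell_1\ge\frac32$ holds.
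\end{Rem}

Theorem~\ref{GlobalTheorem} follows from a local statement in which $k$ may be fractional. Write $n=d-1$, $x=(y,t)\in\R^n\times\R$, and $\xi=(\zeta,\xi_d)$. Fix $h,\psi\in C_0^\infty(\R^n)$ such that $h$ is real, $\psi\not\equiv0$, and the Hessian of $h$ is invertible on $\supp\psi$. Let $\tilde f(\zeta,t)$ be the Fourier transform of $f$ in $y$. For a function $b$ on $\R$, set
\begin{equation}\label{DefV}
u(t)(\zeta)=\psi(\zeta)e^{-2\pi ith(\zeta)}\tilde f(\zeta,t),\qquad V[b]=\int_\R b(t)u(t)\,dt .
\end{equation}
Up to a constant factor, $F_j=V[t^j]$ equals $\psi(\zeta)\,\partial_{\xi_d}^j\hat f(\zeta,h(\zeta))$. For real $k>0$, let $F_k$ denote either $V[|t|^k]$ or $V[\sgn(t)|t|^k]$. This covers the ordinary derivatives and the Riesz derivatives of \cite{GL}.

\begin{Th}\label{LocalTheorem}
For any real $k>0$, the inequality
\begin{equation}\label{Local}
\|F_k\|_{H^{-s}(\R^n)}\lesssim\|f\|_{L_p(\R^d)}+\sum_{0\le j<k}\|F_j\|_{H^{\ell_j}(\R^n)}
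\end{equation}
holds if and only if the parameters are admissible.
\end{Th}

In particular, Corollary~\ref{HDRCorollary} remains true for transverse derivatives of real order, which answers the question of \cite{GL}.

\subsection{Overview of proofs}
As in \cite{GS}, we use the fractional integration proof of the Stein--Tomas theorem (see \cite{MS}). The gain comes from replacing the kernel of a quadratic form by one that vanishes on the diagonal $t=t'$. In \cite{GS} this is done with the product rule, and in \cite{GL} with the identity $2b(t)b(t')=b(t)^2+b(t')^2-(b(t)-b(t'))^2$. A related cancellation appears in \cite{LSWW}. The identities of \cite{GS,GL} produce cross terms containing derivatives of order higher than $k$, and the need to estimate these limits the range.

Our identity has no cross terms. In the simplest case, let $\tau$ be a small bump function, and write $\tau=\sin\alpha$. Then
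\[
\|V[\tau]\|^2+\|V[\cos\alpha]\|^2=\|V[1]\|^2+\iint\big(\cos(\alpha(t)-\alpha(t'))-1\big)\langle u(t),u(t')\rangle\,dt\,dt' .
\]
The kernel on the right vanishes to second order on the diagonal, and the unknown term on the left can be dropped because of its sign. Lemma~\ref{Frenet} shows that any $m$ of the traces $F_j$ yield, in the same way, a kernel vanishing to order $2m$. We apply it on each dyadic range $t\asymp T$, and we let the choice of traces depend on $T$ and on the frequency $R$ along the surface.

Section~\ref{S2} contains the lemmas, and Section~\ref{S3} proves the ``if'' part of Theorem~\ref{LocalTheorem}. The ``only if'' part is in Section~\ref{S4}. Section~\ref{S5} derives Theorem~\ref{GlobalTheorem} and discusses $L_q(\Sigma)$ norms.

\section{Three tools}\label{S2}
We write $\jb t=1+|t|$, $\sigma=\sigma_p$, $\kappa=\kappa_p$, and
\[
\theta=1-\frac1p,\qquad a=n\Big(\frac1p-\frac12\Big),\qquad\text{so that}\qquad\sigma=a-\theta,\quad\kappa=a-2\theta .
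\]
The largest integer smaller than $k$ is denoted by $J$.

\subsection{Numerology}
For $\nu\in[0,1]$, let
\[
S(\nu)=\{\,0\le j\le J\mid \ell_j+s\ge(k-j)(1+\nu)\,\},\qquad N(\nu)=\#S(\nu).
\]
The sets $S(\nu)$ decrease as $\nu$ grows, and $N$ is continuous from the left.

\begin{Le}\label{Numerology}
Condition \textup{(A)} holds if and only if $k<\sigma$, $s\ge0$, and
\begin{equation}\label{Nu}
k(1+\nu)-s\le(1-\nu)N(\nu)+\nu\kappa\qquad\text{for all }\nu\in[0,1].
\end{equation}
\end{Le}
\begin{proof}
At $\nu=1$, \eqref{Nu} says that $2k-s\le\kappa$. Assume this, and consider \eqref{Nu} with a constant $i$ in place of $N(\nu)$. If $i\ge k-s$, it holds on all of $[0,1]$. If $i<k-s$, it holds exactly for
\[
\nu\ge\nu_i=\frac{k-s-i}{\kappa-k-i}\in(0,1].
\]
Thus \eqref{Nu} means that $N(\nu)\ge i+1$ whenever $i<k-s$ and $\nu<\nu_i$. This is equivalent to $N(\nu_i)\ge i+1$, and $1+\nu_i$ is the fraction in \eqref{Count}.
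\end{proof}

\subsection{Estimates of the kernel}
We use the uniform stationary phase bound (see \cite{Littman}, \cite{Domar}, and \cite[Section 7.7]{Hormander}). There are $c>0$ and $D\in\mathbb N$ such that
\begin{equation}\label{Stationary}
\Big|\int B(\eta)e^{2\pi i(z\cdot\eta+\lambda\Phi(\eta))}\,d\eta\Big|\lesssim\|B\|_{C^D}\jb\lambda^{-n/2}
\end{equation}
for all $z\in\R^n$, all $\lambda\in\R$, all $B$ supported in $\supp\psi$, and all real $\Phi$ with $\|\Phi-h\|_{C^D}\le c$.

For a bounded weight $w\ge0$ on $\R^n$, put $\langle F,G\rangle_w=\int\check F\,\overline{\check G}\,w\,dz$, and let $\|\cdot\|_w$ be the corresponding seminorm. Fix a smooth, radially non-increasing function $\omega$ that equals one for $|z|\le1$ and zero for $|z|\ge2$. In this section and the next, $R$ and $T$ run through $\{1,2,4,\ldots\}$. Set $\omega_R=\omega(\cdot/R)$, $\Delta_1=\omega_1$, and $\Delta_R=\omega_R-\omega_{R/2}\ge0$ for $R>1$. Then
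\[
\|F\|_{H^\ell}^2\asymp\sum_RR^{2\ell}\|F\|_{\Delta_R}^2 .
\]
A \emph{block} is a finite or infinite set $I$ of consecutive values of $R$. Its weight is $w_I=\sum_{R\in I}R^{-2s}\Delta_R$. Finally, let $g(t)=\|f(\cdot,t)\|_{L_p(\R^n)}$.

The next lemma is a frequency-localized form of \cite[Proposition 3.1]{GS}. The division into two regimes in its proof is taken from there.

\begin{Le}\label{KernelLemma}
Let $1\le p<2$ and $0\le s<a$. Uniformly in the block $I$,
\[
|\langle u(t),u(t')\rangle_{w_I}|\lesssim\Gamma_I(t,t')\,g(t)g(t'),\qquad
\Gamma_I(t,t')=\sup_{R\in I}R^{-2s}\min\Big(\frac1{\jb{t-t'}},\frac{R^2}{\jb t\jb{t'}}\Big)^{a}.
\]
Moreover,
\begin{equation}\label{Separated}
\Gamma_I(t,t')\lesssim\jb t^{-a}\jb{t'}^{-s}\qquad\text{if }|t-t'|\ge|t|/2\text{ and }|t'|\le|t|.
\end{equation}
\end{Le}
\begin{proof}
Define $R_0>0$ by $R_0^2=\jb t\jb{t'}/\jb{t-t'}$. We first show that
\begin{equation}\label{OneScale}
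|\langle u(t),u(t')\rangle_{\omega_R}|\lesssim\jb{t-t'}^{-a}\min(1,R/R_0)^{2a}g(t)g(t').
\end{equation}
We regard the left side as a sesquilinear form in two arbitrary functions $f(\cdot,t)$ and $f(\cdot,t')$. For $p=2$ the bound follows from Plancherel's theorem. By the Riesz--Thorin theorem, it suffices to treat $p=1$, that is, to bound the kernel
\[
K(y,y')=\int\omega_R(z)E_t(z-y)\overline{E_{t'}(z-y')}\,dz,\qquad E_t=(\psi e^{-2\pi ith})^{\vee}.
\]
By \eqref{Stationary}, $|E_t|\lesssim\jb t^{-n/2}$. Hence $|K|\lesssim R^n\jb t^{-n/2}\jb{t'}^{-n/2}$, which is the required bound for $R\le R_0$.

Let $R>R_0$, and assume by symmetry that $|t|\le|t'|$. We write $E_t$ and $E_{t'}$ as integrals in $\zeta$ and $\eta$, and substitute $\zeta=\eta+v/R$. This gives
\[
|K|\le\int|\check\omega(v)|\,\Big|\int\psi(\eta+v/R)\overline{\psi(\eta)}\,e^{2\pi i((y'-y)\cdot\eta+t'h(\eta)-th(\eta+v/R))}\,d\eta\Big|\,dv .
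\]
In particular $|K|\lesssim1$, so we may assume $|t-t'|\ge1$. The nonlinear part of the phase is $(t'-t)\Phi_v$, where
\[
\Phi_v=h-\frac t{t'-t}\big(h(\cdot+v/R)-h\big),\qquad
\|\Phi_v-h\|_{C^D}\lesssim\frac{|t||v|}{R|t-t'|}\lesssim\frac{|v|}{|t-t'|^{1/2}} .
\]
The last step uses $R>R_0\ge|t|\jb{t-t'}^{-1/2}$. If $|v|\le c'|t-t'|^{1/2}$ with $c'$ small, then \eqref{Stationary} bounds the inner integral by $C|t-t'|^{-n/2}$. The remaining $v$ contribute $O(|t-t'|^{-n/2})$, since $\check\omega$ decays rapidly. This proves \eqref{OneScale}.

The bound \eqref{OneScale} also holds with $\Delta_R$ in place of $\omega_R$. After multiplication by $R^{-2s}$, these bounds grow geometrically for $R\le R_0$. If $s>0$, they decay geometrically for $R>R_0$. In that case their sum over $I$ is comparable to the largest term. If $s=0$, the sum of the $\Delta_R$ over $R\in I$, $R>R_0$, telescopes, and we apply \eqref{OneScale} to its two ends (passing to the limit if $I$ is infinite). This proves the first claim.

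Since $0\le s<a$, we have $\Gamma_I\le R_0^{-2s}\jb{t-t'}^{-a}$. This implies \eqref{Separated}.
\end{proof}

\subsection{An identity for Gram kernels}
The proof of the following lemma adapts the classical construction of a curve from its Frenet equations.

\begin{Le}\label{Frenet}
Let $S\subset\{0,1,\ldots,J\}$ have $m$ elements, and let $\tau\in C_0^\infty(\frac12,2)$ be real. There are $\eps>0$ and a smooth curve $\gamma\colon\R\to\R^m$ such that the kernel
\begin{equation}\label{DefM}
M(t,t')=\eps^2\tau(t)\tau(t')+\gamma(t)\cdot\gamma(t')-\sum_{j\in S}(tt')^j
\end{equation}
has the following properties:
\begin{enumerate}
\item[(i)] $|M(t,t')|\lesssim|t-t'|^{2m}$ for $t,t'\in[\frac14,4]$;
\item[(ii)] $M(t,t')=0$ if $t,t'\le\frac12$, and also if $t,t'\ge2$;
\item[(iii)] $|M(t,t')|\lesssim\jb t^J\jb{t'}^J$ for all $t,t'$.
\end{enumerate}
\end{Le}
\begin{proof}
For $m=0$ take $M=\tau(t)\tau(t')$. Let $m\ge1$ and $\gamma_0(t)=(t^j)_{j\in S}$. Let $W_0(t)$ be the square matrix with rows $\gamma_0,\gamma_0',\ldots,\gamma_0^{(m-1)}$. Its determinant is a power of $t$ times the Vandermonde determinant of $S$, so $W_0$ is invertible for $t>0$. Put
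\[
Q(t,t')=\gamma_0(t)\cdot\gamma_0(t')-\eps^2\tau(t)\tau(t'),\qquad
Q_{\alpha,\beta}(t)=\partial_t^\alpha\partial_{t'}^\beta Q(t,t')\big|_{t'=t},
\]
and consider the matrices $G=(Q_{\alpha,\beta})$ and $H=(Q_{\alpha+1,\beta})$, where $0\le\alpha,\beta<m$. The matrix $G$ differs from $W_0W_0^{\top}$ by $O(\eps^2)$, and only on $\supp\tau$. We fix $\eps$ so small that $G$ is invertible for all $t>0$, and we set $A=HG^{-1}$. Since $Q$ is symmetric,
\[
G'=H+H^\top=AG+GA^\top .
\]

Let $W$ solve the linear system $W'=AW$ on $(0,\infty)$ with $W(\frac14)=W_0(\frac14)$. Both $WW^\top$ and $G$ solve $X'=AX+XA^\top$, and they agree at $t=\frac14$. Therefore
\begin{equation}\label{Gram}
WW^\top=G,\qquad W'W^\top=AG=H .
\end{equation}
For $\alpha<m-1$, row $\alpha$ of $H$ is row $\alpha+1$ of $G$. Hence row $\alpha$ of $A$ is the coordinate vector with index $\alpha+1$. So the rows of $W$ are $\gamma,\gamma',\ldots,\gamma^{(m-1)}$ for some smooth curve $\gamma$ on $(0,\infty)$.

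With this curve, $M=\gamma(t)\cdot\gamma(t')-Q$. Define $M_{\alpha,\beta}$ in the same way as $Q_{\alpha,\beta}$. By \eqref{Gram}, $M_{\alpha,\beta}\equiv0$ for $\alpha\le m$ and $\beta\le m-1$. We claim that $M_{\alpha,\beta}\equiv0$ whenever $\alpha+\beta=r\le2m-1$, and argue by induction on $r$. The case $r=0$ is known. Differentiating the identities of order $r-1$ gives $M_{\alpha+1,\beta}=-M_{\alpha,\beta+1}$ for $\alpha+\beta=r-1$. So all the functions of order $r$ agree up to sign. One of them, $M_{\lceil r/2\rceil,\lfloor r/2\rfloor}$, is already known to vanish. The claim follows, and Taylor's formula gives (i).

Outside $\supp\tau$ we have $A=W_0'W_0^{-1}$, so $W_0$ solves the same system as $W$ there. Thus $W=W_0$ on $(0,\frac12]$, and $W=W_0O$ on $[2,\infty)$ for a constant matrix $O$. The first identity in \eqref{Gram} shows that $O$ is orthogonal. We extend $\gamma$ by $\gamma=\gamma_0$ for $t\le0$. Then (ii) and (iii) follow.
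\end{proof}

Let us replace $(t,t')$ by $(t/T,t'/T)$ in \eqref{DefM} and integrate against $\langle u(t),u(t')\rangle_w$. All the integrals converge absolutely, because $f$ is a Schwartz function. The components of $\gamma$ contribute a sum of squares, which we drop. We obtain
\begin{equation}\label{Key}
\eps^2\big\|V[\tau(\cdot/T)]\big\|_w^2\le\sum_{j\in S}T^{-2j}\|F_j\|_w^2+\iint\Big|M\Big(\frac tT,\frac{t'}T\Big)\Big|\,|\langle u(t),u(t')\rangle_w|\,dt\,dt' .
\end{equation}

\section{Proof of the ``if'' part of Theorem~\ref{LocalTheorem}}\label{S3}

\subsection{Reductions}
In case (B) we have $|\check u(t)|\lesssim\jb t^{-n/2}g(t)$ by \eqref{Stationary}. Since $s>k=n/2$, it follows that $\|u(t)\|_{H^{-s}}\lesssim\jb t^{-k}g(t)$. Integration in $t$ gives \eqref{Local}.

Now assume (A). Then $\sigma>0$, so $p<2$ and $2\theta<1$. If $s\ge k$, we may replace $s$ by $\max(k,2k-\kappa)$ and all $\ell_j$ by $-\infty$. This preserves (A) and strengthens \eqref{Local}. Note that $k<\sigma\le a$ and $2k-\kappa<2\sigma-\kappa=a$. If $s<k$, then $\kappa\ge2k-s>k$. So we may assume that $0\le s<a$ and that
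\begin{equation}\label{Alternative}
\text{either all the sets $S(\nu)$ are empty, or $\kappa>k>J$.}
\end{equation}

Choose a real $\chi\in C_0^\infty(\frac12,2)$ with $\sum_T\chi(t/T)=1$ for $t\ge1$. Set
\[
\tau(t)=|t|^k\chi(t),\qquad V_T=T^kV[\tau(\cdot/T)].
\]
Then $F_k$ is the sum of $\sum_TV_T$, a similar series coming from $t<0$, and a term $V[b]$ with $b$ bounded and supported in $[-1,1]$. The last term is $O(\|f\|_{L_p})$ in $L_2$, because $\|u(t)\|_{L_2}\lesssim g(t)$. The second series reduces to the first by the reflection $(t,h)\mapsto(-t,-h)$. It remains to estimate $\sum_TV_T$ in the norm $\|\cdot\|_w$, where $w=\sum_RR^{-2s}\Delta_R$.

Let $g_T=\|g\|_{L_p(T/2,2T)}$. By H\"older's inequality and the fact that $p\le2$,
\begin{equation}\label{gT}
\int_{T/2}^{2T}g\lesssim T^\theta g_T,\qquad\sum_Tg_T^2\lesssim\|f\|_{L_p}^2 .
\end{equation}

\subsection{Almost orthogonality}
Let $T\ge8T'$. Lemma~\ref{KernelLemma}, \eqref{Separated}, and \eqref{gT} give
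\[
|\langle V_T,V_{T'}\rangle_w|\lesssim T^{k-a+\theta}\,T'^{\,k-s+\theta}g_Tg_{T'}\le(T'/T)^{\sigma-k}g_Tg_{T'} .
\]
Here we used $k-s+\theta\le\kappa-k+\theta=\sigma-k$. Since $\sigma>k$, the sum of these terms is $O(\sum_Tg_T^2)$. For the pairs with $1/8<T/T'<8$ we use the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{Orthogonality}
\Big\|\sum_TV_T\Big\|_w^2\lesssim\|f\|_{L_p}^2+\sum_T\|V_T\|_w^2 .
\end{equation}

\subsection{Splitting into blocks}
Fix $T$. For the block $I=\{R\mid R<\sqrt T\}$ and $t,t'\asymp T$, we have $\Gamma_I\lesssim T^{-s-a}$. Hence
\begin{equation}\label{Low}
\|V_T\|_{w_I}^2\lesssim T^{2k-s-a+2\theta}g_T^2=T^{2k-s-\kappa}g_T^2\le g_T^2 ,
\end{equation}
and these terms can be summed by \eqref{gT}.

For $R\ge\sqrt T$, put $\rho=\max(1,T/R)$. Define $\nu\in[0,1]$ by $\rho=R^\nu$, with $\nu=0$ if $\rho=1$. The number $\nu$ is non-increasing in $R$. So the range $R\ge\sqrt T$ splits into at most $J+2$ blocks, on each of which $S(\nu)$ is constant. Let $I$ be one of them, let $S$ be its set, and let $m=\#S$. For every $R\in I$,
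\begin{align}
T^{k-j}&\le R^{\ell_j+s}\qquad\text{for }j\in S,\label{First}\\
T^kR^{-s}&\le(T/\rho^2)^m\rho^\kappa .\label{Second}
\end{align}
Indeed, \eqref{First} follows from $T\le R^{1+\nu}$ and the definition of $S(\nu)$. If $R\le T$, then $T=R^{1+\nu}$, and \eqref{Second} is \eqref{Nu}. If $R>T$, then $\rho=1$ and $T^kR^{-s}\le T^{k-s}\le T^m$, by $s\ge0$ and \eqref{Nu} at $\nu=0$.

We apply \eqref{Key} with this $S$ and the weight $w_I$. Only finitely many sets $S$ occur, so the constants are uniform. Together with Lemma~\ref{KernelLemma}, this gives
\begin{equation}\label{Block}
\|V_T\|_{w_I}^2\lesssim\sum_{j\in S}\sum_{R\in I}T^{2(k-j)}R^{-2s}\|F_j\|_{\Delta_R}^2+\iint\mathcal K_{T,I}(t,t')g(t)g(t')\,dt\,dt',
\end{equation}
where $\mathcal K_{T,I}(t,t')=T^{2k}|M(t/T,t'/T)|\,\Gamma_I(t,t')$.

Let us sum the first term over $T$ and $I$. Indices with $\ell_j=-\infty$ do not occur, and those with $\ell_j=+\infty$ have $F_j=0$. For the other $j$ and a fixed $R$, only the values of $T$ satisfying \eqref{First} occur. Since $k>j$, the sum of $T^{2(k-j)}R^{-2s}$ over these values is $O(R^{2\ell_j})$. So the total is $O(\sum_j\|F_j\|^2_{H^{\ell_j}})$.

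We will show that
\begin{equation}\label{Goal}
\sum_T\sum_I\mathcal K_{T,I}(t,t')\lesssim|t-t'|^{-2\theta}.
\end{equation}
This finishes the proof in view of \eqref{Orthogonality}, \eqref{Low}, and \eqref{Block}, because
\[
\iint|t-t'|^{-2\theta}g(t)g(t')\,dt\,dt'\lesssim\|g\|_{L_p(\R)}^2=\|f\|_{L_p}^2 .
\]
The last bound is trivial for $p=1$, and for $1<p<2$ it is the Hardy--Littlewood--Sobolev inequality.

\subsection{Proof of \eqref{Goal}}\hfill

\noindent{\bf Case $t,t'\in[T/4,4T]$.} For given $t$ and $t'$, this occurs for $O(1)$ values of $T$. Let $L=\jb{t-t'}$, so that $1\le L\lesssim T$. By Lemma~\ref{Frenet}(i),
\[
\mathcal K_{T,I}\lesssim\sup_{R\in I}\ T^{2k}R^{-2s}(L/T)^{2m}\max(L,\rho^2)^{-a}.
\]
If $2m\le\kappa$, then by \eqref{Second} the expression under the supremum is at most
\[
L^{2m}(\rho^2)^{\kappa-2m}\max(L,\rho^2)^{-a}\le\max(L,\rho^2)^{\kappa-a}\le L^{-2\theta}.
\]
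If $2m>\kappa$, we use $(L/T)^{2m}\lesssim(L/T)^\kappa$ and $R^{-2s}\le T^{-s}$. The expression is then bounded by a constant times $T^{2k-s-\kappa}L^{\kappa-a}\le L^{-2\theta}$.

\medskip
\noindent{\bf Case $(t,t')\notin[T/4,4T]^2$.} If $S$ is empty, the kernel vanishes here. So by \eqref{Alternative} we may assume $\kappa>J$. Suppose that the kernel is non-zero and, by symmetry, that $|t'|\le|t|$. By Lemma~\ref{Frenet}(ii), we have $\max(t,t')>T/2$ and $\min(t,t')<2T$. Since the point lies outside the square, $\min(t,t')<\frac12\max(t,t')$. Therefore
\[
|t|\ge T/2,\qquad|t|/2\le|t-t'|\le2|t| .
\]
Put $Y=\max(T,|t'|)$. Since $R\ge\sqrt T$ on $I$, we have $\Gamma_I\lesssim|t|^{-a}T^{-s}$. Together with \eqref{Separated}, this gives $\Gamma_I\lesssim|t|^{-a}Y^{-s}$. By Lemma~\ref{Frenet}(iii) and $2k-s\le\kappa$,
\[
\mathcal K_{T,I}\lesssim T^{2k}\Big(\frac{|t|}T\Big)^J\Big(\frac YT\Big)^J|t|^{-a}Y^{-s}\le\Big(\frac TY\Big)^{2(k-J)}Y^{\kappa-J}|t|^{J-a}.
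\]
Both $k-J$ and $\kappa-J$ are positive. So the sum over $T\le|t'|$ is $O(|t'|^{\kappa-J}|t|^{J-a})$, and the sum over $|t'|<T\le2|t|$ is $O(|t|^{\kappa-a})$. Both are $O(|t-t'|^{-2\theta})$. This proves \eqref{Goal} and the ``if'' part of Theorem~\ref{LocalTheorem}.\qed

\begin{Rem}
The argument for case (A) uses $f$ only through $g$. Let $1\le p,r<2$, set $\theta=1-\frac1r$, and define $\sigma=a-\theta$, $\kappa=a-2\theta$. With these values in (A), the same proof gives \eqref{Local} with the Strichartz norm $\|g\|_{L_r(\R)}$ in place of $\|f\|_{L_p}$.
\end{Rem}

\section{Sharpness}\label{S4}
The examples below are those of \cite[Section 5]{GS}, adapted to a general $h$ and given a prescribed set of vanishing moments.

Assume \eqref{Local}. After a modulation and a shear $y\mapsto y+tv$, we may suppose that $\psi(0)\ne0$, $h(0)=0$, and $\nabla h(0)=0$. Take a small ball centered at the origin on which $\psi\ne0$ and $|\nabla h(\zeta)|\asymp|\zeta|$. Fix a non-zero smooth $\varphi\ge0$ supported in this ball, away from the origin. For $B\in C_0^\infty(\R^n)$ and $\mu\in C_0^\infty(0,\infty)$, define $f$ by
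\begin{equation}\label{Ansatz}
\tilde f(\zeta,t)=B(\zeta)e^{2\pi ith(\zeta)}\mu(t).\qquad\text{Then}\quad F_j=\psi B\int t^j\mu,\quad F_k=\psi B\int t^k\mu .
\end{equation}
We need two standard bounds:
\begin{equation}\label{Slices}
\big\|(\varphi e^{2\pi ith})^\vee\big\|_{L_p}\lesssim\jb t^a;\qquad
\big\|(\rho^{n/2}\varphi(\rho\,\cdot)e^{2\pi ith})^\vee\big\|_{L_p}\lesssim\rho^a\quad\text{if }\rho\ge1,\ |t|\le2\rho^2 .
\end{equation}
The first function is $O(\jb t^{-n/2})$ and decays rapidly outside a ball of radius $C\jb t$. The second bound follows by rescaling, since the functions $\rho^2h(\cdot/\rho)$ are uniformly smooth on $\supp\varphi$.

For $S\subset\{0,\ldots,J\}$, let $\mathcal L_S$ be the formal adjoint of $\prod_{j\in S}(t\partial_t-j)$. Then
\begin{equation}\label{Moments}
\int t^\alpha\mathcal L_S\mu=\prod_{j\in S}(\alpha-j)\int t^\alpha\mu .
\end{equation}
Fix a non-zero $\beta\in C_0^\infty(1,2)$ with $\beta\ge0$, and put $\beta_*=\mathcal L_{\{0,\ldots,J\}}\beta$. The moments of $\beta_*$ of orders $j\le J$ vanish, and its moment of order $k$ does not.

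\subsection{Pure shifts}
Take $B=\varphi$ and $\mu=\beta_*$, and translate $f$ in the variable $y$. The traces $F_j$, $j<k$, remain zero, while $F_k\ne0$ is modulated. Its $H^{-s}$ norm stays bounded only if $s\ge0$.

\subsection{Surface measure conditions}
Take $B=\varphi$ and
\[
\mu(t)=\frac1L\sum_{l=L+1}^{2L}2^{-l(k+1)}\beta_*(2^{-l}t).
\]
Then $F_j=0$ for $j<k$, and $F_k$ is non-zero and independent of $L$. The summands have disjoint supports, so \eqref{Slices} gives
\[
\|f\|_{L_p}\lesssim\frac1L\Big(\sum_{l=L+1}^{2L}2^{lp(\sigma-k)}\Big)^{1/p}.
\]
This tends to zero as $L\to\infty$ if $k>\sigma$, and also if $k=\sigma$ and $p>1$. So either $k<\sigma$, or $p=1$ and $k=\sigma_1$.

\subsection{Knapp example}\label{Knapp}
Take $B=\rho^{n/2}\varphi(\rho\,\cdot)$ and $\mu(t)=\rho^{-2}\beta_*(t/\rho^2)$, with $\rho$ large. Then $\|f\|_{L_p}\lesssim\rho^\kappa$, $F_j=0$ for $j<k$, and $F_k=c\rho^{2k}\psi B$ with $c\ne0$. If $p=1$ and $k=\kappa=n/2$, then $|\check F_k(z)|\gtrsim\rho^{n/2}$ for $|z|\le c'\rho$. So \eqref{Local} forces $\jb z^{-2s}$ to be integrable on $\R^n$, which means $s>k$. This is (B).

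\subsection{Shifted Knapp example}
By Lemma~\ref{Numerology}, it remains to prove \eqref{Nu}. We may assume $\nu<1$, since $N$ is bounded and the case $\nu=1$ follows by letting $\nu\to1$. Let $S=S(\nu)$ and $m=N(\nu)$. For large $R$, put
\[
\rho=R^\nu,\qquad T=R^{1+\nu},\qquad\delta=\rho^2/T=R^{\nu-1},
\]
and use \eqref{Ansatz} with
\[
B=\rho^{n/2}\varphi(\rho\,\cdot)e^{-2\pi iTh},\qquad\mu=\delta^m\mathcal L_S\Big[\rho^{-2}\beta\Big(\frac{t-T}{\rho^2}\Big)\Big].
\]
The function $\mu$ is supported in $[T,T+2\rho^2]$. Each factor of $\mathcal L_S$ costs at most $C/\delta$, so $|\mu|\lesssim\rho^{-2}$. By \eqref{Slices},
\[
\|f\|_{L_p}\lesssim\rho^{a-2\theta}=\rho^\kappa .
\]

On the support of $B$ we have $|T\nabla h|\asymp T/\rho=R$. Outside an annulus $|z|\asymp R$, each integration by parts in $(\psi B)^\vee(z)$ gains a factor $\rho/(R+|z|)\le(R+|z|)^{\nu-1}$. So this function is smaller there than any power of $(R+|z|)^{-1}$. Since $\|\psi B\|_{L_2}\asymp1$, we get $\|\psi B\|_{H^\ell}\asymp R^\ell$ for every real $\ell$. Now \eqref{Moments} yields
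\[
\|F_k\|_{H^{-s}}\asymp\delta^mT^kR^{-s},\qquad F_j=0\quad(j\in S),\qquad\|F_j\|_{H^{\ell_j}}\lesssim\delta^mT^jR^{\ell_j}\quad(j\notin S).
\]
For $j\notin S$, the definition of $S(\nu)$ gives $T^jR^{\ell_j}=o(T^kR^{-s})$ as $R\to\infty$. Hence \eqref{Local} implies $\delta^mT^kR^{-s}\lesssim\rho^\kappa$. Comparing the powers of $R$, we obtain \eqref{Nu}. The proof of Theorem~\ref{LocalTheorem} is complete.\qed

\section{Localization and supplementary material}\label{S5}

\subsection{Proof of Theorem~\ref{GlobalTheorem}}\label{Localization}
For the ``if'' part we follow \cite[Subsection 6.1]{GS}. The vectors transverse to $\Sigma$ at a given point form an open set. So we may choose finitely many such vectors $v$ for which the operators $\partial_v^k$ span all partial derivatives of order $k$. For each of them, a linear change of variables turns $v$ into the last coordinate vector. It also turns a small neighborhood of the point in $\Sigma$ into a graph with invertible Hessian.

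Take a finite partition of unity $\{\Phi\}$ on $\supp\phi$, subordinate to such neighborhoods. Theorem~\ref{LocalTheorem}, with $\psi$ equal to $\Phi\phi$ written in the chart, gives
\[
\|\Phi\phi\,\partial_v^k\hat f\|_{H^{-s}(\Sigma)}\lesssim\|f\|_{L_p}+\sum_{j<k}\|\Phi\phi\,\partial_v^j\hat f\|_{H^{\ell_j}(\Sigma)} .
\]
Multiplication by $\Phi$ is bounded on Sobolev spaces. Summing over $v$ and $\Phi$, we get \eqref{Global}.

Conversely, assume \eqref{Global}. Choose a ball in which $\Sigma$ is the graph of a function $h$. Choose $\psi$, and a cutoff $\chi$ equal to one near zero, so that $\Psi(\xi)=\psi(\zeta)\chi(\xi_d-h(\zeta))$ is supported in this ball. Given $f$, define $f_1$ by $\hat f_1=\Psi\hat f$. Then $\|f_1\|_{L_p}\lesssim\|f\|_{L_p}$, and on the graph $\partial_{\xi_d}^j\hat f_1$ is a constant multiple of $F_j$.

By the chain rule, each component of $\nabla^j\hat f_1|_\Sigma$ is a combination, with smooth coefficients, of the functions $\partial_\zeta^\alpha F_i$ with $|\alpha|+i\le j$. Since $\ell_j+j-i\le\ell_i$,
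\[
\|\nabla^j\hat f_1\|_{H^{\ell_j}(\Sigma)}\lesssim\sum_{i\le j}\|F_i\|_{H^{\ell_i}} .
\]
Thus \eqref{Global}, applied to $f_1$ with $\phi=1$ on $\Sigma\cap\supp\Psi$, implies \eqref{Local}. So the parameters are admissible.

If all the $F_j$, $j<k$, vanish, then $\nabla^j\hat f_1=0$ on the whole of $\Sigma$ for $j<k$. Hence this argument also gives the ``only if'' part of Corollary~\ref{Vanishing}.\qed

\subsection{Other Lebesgue norms on the surface}
The theorems above settle the problem on the $L_2$-Sobolev scale. One may also ask when
\begin{equation}\label{Lq}
\|\phi\nabla^k\hat f\|_{L_q(\Sigma)}\lesssim_\phi\|f\|_{L_p}\qquad\text{for all $f$ with }\nabla^j\hat f|_\Sigma=0,\ j<k .
\end{equation}
We do not know the full answer, but even exponents reduce to the case $q=2$ of \cite{GS}.

\begin{St}
Let $k\in\mathbb N$ and $q\in2\mathbb N$. Then \eqref{Lq} holds for every $\phi$ if and only if
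\[
2k+\frac{d+1}{p'}\le\frac{d-1}q .
\]
\end{St}
\begin{proof}
In the example of Subsection~\ref{Knapp} we have $\|F_k\|_{L_q}\asymp\rho^{2k+n/2-n/q}$. After the cutoff of Subsection~\ref{Localization}, this gives the necessity.

For the converse, let $m=q/2$ and $1/r'=m/p'$. The condition becomes $2mk\le\kappa_r$, and it implies $1\le r<2$. By Young's inequality, the $m$-fold convolution of $f$ has $L_r$ norm at most $\|f\|_{L_p}^m$. Its Fourier transform $\hat f^{\,m}$ vanishes on $\Sigma$ to order $mk-1$. Moreover, for every vector $v$,
\[
\partial_v^{mk}(\hat f^{\,m})=\frac{(mk)!}{(k!)^m}(\partial_v^k\hat f)^m\qquad\text{on }\Sigma .
\]
It remains to apply Corollary~\ref{Vanishing} with $(mk,0,r)$ in place of $(k,s,p)$.
\end{proof}

\begin{Rem}
For $q<2$, the Knapp and surface measure conditions do not suffice for \eqref{Lq}. Let $d=2m+1$, and let $\Sigma$ be the paraboloid $\xi_d=|\zeta'|^2+|\zeta''|^2$, where $\zeta',\zeta''\in\R^m$. With $\Psi$ a product of bump functions, put
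\[
\hat f(\xi)=\Psi(\xi)\big(e^{2\pi iT|\zeta'|^2}-e^{2\pi iT(\xi_d-|\zeta''|^2)}\big).
\]
On $\Sigma$ we have $\hat f=0$ and $|\partial_{\xi_d}\hat f|=2\pi T|\Psi|$. The first bound in \eqref{Slices}, used in dimension $m$, gives $\|f\|_{L_p}\lesssim T^{m(1/p-1/2)}$. So for $k=1$ and any $q$, inequality \eqref{Lq} requires $(d-1)(\frac1p-\frac12)\ge2$. For $d=5$ this forces $p=1$, although the two standard conditions allow some $p>1$ for each $q<2$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{CGL} Y. Cho, Z. Guo, S. Lee, \emph{A Sobolev estimate for the adjoint restriction operator}, Math. Ann. {\bf 362} (2015), 799--815.

\bibitem{Domar} Y. Domar, \emph{On the spectral synthesis problem for $(n-1)$-dimensional subsets of $\R^n$, $n\ge2$}, Ark. Mat. {\bf 9} (1971), 23--37.

\bibitem{GL} M. Goldberg, C. H. Lau, \emph{Restriction of fractional derivatives of the Fourier transform}, arXiv:2410.06092, version dated October 9, 2026.

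\bibitem{GS} M. Goldberg, D. Stolyarov, \emph{Restrictions of higher derivatives of the Fourier transform}, Trans. Amer. Math. Soc. Ser. B {\bf 7} (2020), 46--96. Statements are numbered as in arXiv:1809.04159 (September 2018).

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer-Verlag, 1983.

\bibitem{LSWW} W. Li, M. Song, H. Wang, H. Wang, \emph{Endpoint weighted Fourier estimate with vanishing spherical trace}, arXiv:2610.31353.

\bibitem{Littman} W. Littman, \emph{Fourier transforms of surface-carried measures and differentiability of surface averages}, Bull. Amer. Math. Soc. {\bf 69} (1963), 766--770.

\bibitem{MS} C. Muscalu, W. Schlag, \emph{Classical and multilinear harmonic analysis, volume 1}, Cambridge University Press, 2013.

\bibitem{Stein} E. M. Stein, \emph{Oscillatory integrals in Fourier analysis}, Beijing Lectures in Harmonic Analysis, Ann. of Math. Stud. {\bf 112}, Princeton University Press, 1986, 307--355.

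\bibitem{Tomas} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. {\bf 81} (1975), 477--478.
\end{thebibliography}
\end{document}
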